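\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{Vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Brascamp--Lieb type inequalities on weighted manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman derived three Brascamp--Lieb type inequalities on a weighted Riemannian manifold with boundary from a generalized Reilly formula, by solving Dirichlet and Neumann problems. We give a simpler proof, for the same range of generalized dimensions and under the same regularity assumptions. The two inequalities for mean-convex boundary need no partial differential equation: both follow, in a stronger form, by differentiating one explicit function along the geodesics normal to the boundary. The inequality for convex boundary is then obtained by the classical $L^2$ argument, with a one-line boundary computation.
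\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected $n$-dimensional manifold with a smooth Riemannian metric and a $C^2$ boundary $\partial M$, possibly empty. Given $V \in C^2(M)$, put
\[
\mu = e^{-V} \vol_M ~,~ \mu_{\partial M} = e^{-V} \vol_{\partial M} ~,~ L = \Delta - \scalar{\nabla V, \nabla} ~.
\]
We write $\nu$ for the outer unit normal, $\II(X,Y) = \scalar{\nabla_X \nu, Y}$ for the second fundamental form, and $H_\mu = \tr \II - \scalar{\nabla V,\nu}$ for the generalized mean curvature. The Bakry--\'Emery tensors are
\[
\Ric_\mu = \Ric_g + \nabla^2 V ~,~ \Ric_{\mu,N} = \Ric_\mu - \frac{dV \otimes dV}{N-n} ~.
\]
Here $1/N \in (-\infty,1/n]$, that is, $N < 0$ or $n \leq N \leq \infty$. The value $N=n$ is allowed only for constant $V$, and the last term is then omitted. Expressions involving $N = \infty$ are read as limits. For a finite measure $\sigma$, we set $\Var_\sigma(f) = \min_{C \in \Real} \int (f-C)^2 d\sigma$.

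Our subject is the main result of \cite{KM}.

\begin{thm}[Kolesnikov--Milman] \label{thm:main}
Let $1/N \in (-\infty,1/n]$, suppose that $\Ric_{\mu,N} > 0$ on $M$, and let $f \in C^1(M)$.
\begin{enumerate}
\item (Convex boundary) If $\II \geq 0$, then
\[
\frac{N}{N-1} \Var_\mu(f) \leq \int_M \scalar{\Ric_{\mu,N}^{-1} \nabla f, \nabla f} d\mu ~.
\]
\item (Mean-convex boundary) If $\partial M \neq \emptyset$, $H_\mu \geq 0$ and $f|_{\partial M} = 0$, then
\[
\frac{N}{N-1} \int_M f^2 d\mu \leq \int_M \scalar{\Ric_{\mu,N}^{-1} \nabla f, \nabla f} d\mu ~.
\]
\item (Strictly mean-convex boundary) If $H_\mu > 0$, then for every $C \in \Real$
\[
\frac{N}{N-1} \Var_\mu(f) \leq \int_M \scalar{\Ric_{\mu,N}^{-1} \nabla f, \nabla f} d\mu + \int_{\partial M} \frac{(f-C)^2}{H_\mu} d\mu_{\partial M} ~.
\]
Equivalently, the last integral may be replaced by $\Var_{\mu_{\partial M}/H_\mu}(f|_{\partial M})$.
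\end{enumerate}
\end{thm}

The curvature assumption rules out $N=n=1$, so the constant $\frac{N}{N-1}$ is finite and positive.

The proof in \cite{KM} first establishes a weighted version of Reilly's formula \cite{Reilly}. This involves splitting $L$ along $\partial M$, integrating by parts on $\partial M$, and extending the result to three classes of functions. The formula is then dualized three times, using the H\"older regularity theory of the Dirichlet and Neumann problems. For Cases (2) and (3), we replace all of this by a single inequality that is one-dimensional in nature.

\begin{thm}[Hardy Inequality Along Normal Geodesics] \label{thm:Hardy}
Let $1/N \in (-\infty,1/n]$, and suppose that $\Ric_{\mu,N} > 0$, $\partial M \neq \emptyset$ and $H_\mu \geq 0$. Let $r$ be the distance to $\partial M$. Then for all $f \in C^1(M)$,
\[
\frac{N}{N-1} \int_M f^2 d\mu \leq \int_M \frac{\scalar{\nabla f,\nabla r}^2}{\Ric_{\mu,N}(\nabla r,\nabla r)} d\mu + \int_{\partial M} \frac{f^2}{H_\mu} d\mu_{\partial M} ~,
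\]
where $0/0 := 0$ and $c/0 := \infty$ for $c > 0$.
\end{thm}

This is stronger than Cases (2) and (3), since only the derivative of $f$ in the direction $\nabla r$ appears. To prove it, we differentiate $f^2 J/h$ along each normal geodesic and complete a square. Here $J$ is the weighted area element of the hypersurfaces parallel to $\partial M$, and $h$ is their generalized mean curvature.

The new argument concerns Cases (2) and (3). In Case (1) we still solve a Neumann problem, and we claim no new method there. The saving in that case is technical: on its own, it needs only $H^2$ regularity and the divergence theorem for a vector field tangent to $\partial M$. Apart from textbook facts on normal coordinates and on the Neumann problem, stated in Section \ref{sec:prelim}, everything is proved below. Earlier work is discussed in Subsection \ref{subsec:prev}.

\section{Normal Coordinates and Other Preliminaries} \label{sec:prelim}

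We regard $M$ as a domain in a smooth Riemannian manifold without boundary. The Hilbert--Schmidt norm is denoted by $\norm{\cdot}$.

\subsection{The Dimensional Term}

The parameter $N$ enters through the usual Cauchy--Schwarz estimate (see \cite[Section 6]{Bakry}, and \cite[Lemma 2.3]{KM} for negative dimensions).

\begin{lem} \label{lem:CS}
Let $S$ be a symmetric $k \times k$ matrix, let $a \in \Real$, and let $m < 0$ or $k < m \leq \infty$. Then
\[
\norm{S}^2 + \frac{a^2}{m-k} \geq \frac{(\tr S + a)^2}{m} ~.
\]
The same holds for $m = k \geq 1$ and $a = 0$, with the second term omitted.
\end{lem}

\begin{proof}
The cases $k=0$ and $m=\infty$ are trivial. Otherwise, with $s = \tr S$, we have $\norm{S}^2 \geq s^2/k$, and for $m \neq k$,
\[
\frac{s^2}{k} + \frac{a^2}{m-k} - \frac{(s+a)^2}{m} = \frac{((m-k)s - ka)^2}{km(m-k)} \geq 0 ~. \qedhere
\]
\end{proof}

\subsection{Normal Coordinates} \label{subsec:normal}

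Suppose that $\partial M \neq \emptyset$. For $p \in \partial M$, let $\gamma_p(t) = \exp_p(-t\nu)$, and let $\tau(p) > 0$ be the last time up to which $\gamma_p$ is a shortest path in $M$ from $\partial M$. We use the following classical facts (see \cite{HK} or \cite[Section 2]{Sakurai1}).

The map $(p,t) \mapsto \gamma_p(t)$ is injective and non-singular on $\{0 \leq t < \tau(p)\}$. Its image has full measure in $M$, and $\nabla r = \gamma_p'(t)$ at $\gamma_p(t)$ for $0<t<\tau(p)$. In a parallel orthonormal frame of $(\gamma_p')^\perp$, its differential in $p$ is the matrix $A(t)$ which solves the Jacobi equation
\[
A'' + R A = 0 ~,~ A(0) = \mathrm{Id} ~,~ A'(0) = -\II ~.
\]
Here $R(t)$ is symmetric and $\tr R = \Ric_g(\gamma_p',\gamma_p')$.

Changing variables, we get for bounded measurable $F$
\begin{equation} \label{eq:coordinates}
\int_M F d\mu = \int_{\partial M} \int_0^{\tau(p)} F(\gamma_p(t)) J_p(t) \, dt \, d\mu_{\partial M}(p) ~,
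\end{equation}
where $J_p(t) = e^{V(p) - V(\gamma_p(t))} \det A(t)$ is positive and $C^2$ on $[0,\tau(p))$, with $J_p(0) = 1$.

\begin{rem}
A $C^2$ boundary suffices for these facts. The map $(p,t) \mapsto \gamma_p(t)$ is then $C^1$, and smooth in $t$. The first and second variations of length, which involve only $\nu$ and $\II$, show as usual that it maps $\{t \leq \tau(p)\}$ onto $M$ and is injective and non-singular on $\{t < \tau(p)\}$. The former set is closed, so $\tau$ is measurable. By Fubini the graph of $\tau$ is null, and hence so is its image.
\end{rem}

\begin{lem}[Riccati Inequality] \label{lem:Riccati}
Fix $p \in \partial M$, and set $h = -J_p'/J_p$ and $\rho = \Ric_{\mu,N}(\gamma_p',\gamma_p')$. If $N \neq 1$, then
\[
h(0) = H_\mu(p) ~,~ h' \geq \rho + \frac{h^2}{N-1} \quad \text{on } [0,\tau(p)) ~.
\]
\end{lem}

\begin{proof}
The matrix $S = -A'A^{-1}$ satisfies $S' = S^2 + R$ and $S(0) = \II$. Its transpose solves the same initial value problem, so $S$ is symmetric. With $a = (V \circ \gamma_p)'$ we have $h = \tr S + a$. Hence $h(0) = H_\mu(p)$, and
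\[
h' = \norm{S}^2 + \Ric_\mu(\gamma_p',\gamma_p') = \norm{S}^2 + \frac{a^2}{N-n} + \rho ~.
\]
Apply Lemma \ref{lem:CS} with $k = n-1$ and $m = N-1$.
\end{proof}

\subsection{The Neumann Problem and Tangent Vector Fields} \label{subsec:Neumann}

This subsection is needed only for Case (1). If $f \in L^2(\mu)$ and $\int_M f d\mu = 0$, there is a function $u$ in the Sobolev space $H^2(M)$ such that
\begin{equation} \label{eq:Neumann}
Lu = f \text{ in } M ~,~ \scalar{\nabla u,\nu} = 0 \text{ on } \partial M ~.
\end{equation}
This is the Lax--Milgram lemma combined with $H^2$ regularity for Lipschitz coefficients and a $C^2$ boundary \cite[Section 2.2]{Grisvard}, applied in charts. Boundary values of Sobolev functions are understood as traces.

For a vector field $X$, write $\dv_\mu X = \dv X - \scalar{\nabla V,X}$, and let $\nabla X$ be the endomorphism $Y \mapsto \nabla_Y X$.

\begin{lem} \label{lem:tangent}
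If $\II \geq 0$, then every $H^1$ vector field $X$ tangent to $\partial M$ satisfies
\[
\int_M \Bigl( \tr (\nabla X \circ \nabla X) + \Ric_\mu(X,X) \Bigr) d\mu \leq \int_M (\dv_\mu X)^2 d\mu ~.
\]
\end{lem}

\begin{proof}
For any $C^2$ field $X$, commuting two covariant derivatives gives
\[
\dv_\mu (\nabla_X X) = \tr(\nabla X \circ \nabla X) + \Ric_\mu(X,X) + X(\dv_\mu X) ~.
\]
By the divergence theorem, the right-hand side of the asserted inequality minus its left-hand side therefore equals
\[
\int_{\partial M} \scalar{(\dv_\mu X) X - \nabla_X X, \nu} d\mu_{\partial M} ~.
\]
This integral identity contains only first derivatives of $X$, so it extends to $C^1$ fields. If such a field is tangent to $\partial M$, the boundary integrand is $-\scalar{\nabla_X X,\nu} = \II(X,X) \geq 0$.

It remains to approximate a tangent $H^1$ field $X$ by tangent $C^1$ fields. Extend $\nu$ to a $C^1$ field on $M$. Choose smooth fields $X_j \to X$ in $H^1$. Since $\scalar{X,\nu}$ has zero trace, it is the $H^1$ limit of smooth functions $\psi_j$ supported in the interior. The $C^1$ fields $X_j + (\psi_j - \scalar{X_j,\nu})\nu$ are then tangent, and converge to $X$ in $H^1$.
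\end{proof}

\section{Hardy and Brascamp--Lieb type inequalities on $M$}

\subsection{Previously Known Arguments} \label{subsec:prev}

Integration along normal geodesics is the method of Heintze and Karcher \cite{HK}. The distance to the boundary was used to bound Dirichlet eigenvalues by Kasue \cite{Kasue}, and in the weighted setting by Sakurai \cite{Sakurai1,Sakurai2}; Lemma \ref{lem:Riccati} is a standard part of that theory. Yan and Zhu \cite[Theorem A.1]{YZ} recently proved a trace Poincar\'e inequality along the same geodesics, assuming $\Ric_g \geq 0$ and $\tr \II \geq n-1$. These works compare with constant curvature bounds. We instead use the solution $h$ of the Riccati inequality itself as a multiplier, which retains the pointwise weights $1/\rho$ and $1/H_\mu$.

This multiplier has two precedents. For $n=1$ and $N=\infty$ we have $h = V'$, and our computation is essentially the one-dimensional step in the original proof of Brascamp and Lieb \cite{BL}. For $f \equiv 1$, it is the monotonicity of the integral of the reciprocal mean curvature along parallel hypersurfaces, as used by Brendle \cite{Brendle}, and it yields the Heintze--Karcher--Ros inequality \cite{Ros}. For the general link between Riccati and Hardy inequalities, see \cite{KKPZ}. We have not found Theorem \ref{thm:Hardy}, or this route to Cases (2) and (3), in the literature.

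The argument for Case (1) is H\"ormander's duality method \cite{Hormander}, as in \cite{KM}. The identity behind Lemma \ref{lem:tangent} is Yano's form of the Bochner formula \cite{Yano}, and its Euclidean version for $H^1$ fields appears in \cite[Section 3.1]{Grisvard}. Case (1) can also be approached along geodesics, through Klartag's needle decomposition \cite{Klartag}, but constructing that decomposition is much harder than solving (\ref{eq:Neumann}).

\subsection{Proof of Theorem \ref{thm:Hardy}}

\begin{proof}
Fix $p \in \partial M$. Write $\varphi = f \circ \gamma_p$ and $J = J_p$, and let $h$ and $\rho > 0$ be as in Lemma \ref{lem:Riccati}. We claim that
\begin{equation} \label{eq:1D}
\frac{N}{N-1} \int_0^{\tau(p)} \varphi^2 J \, dt \leq \int_0^{\tau(p)} \frac{(\varphi')^2}{\rho} J \, dt + \frac{f(p)^2}{H_\mu(p)} ~.
\end{equation}
We may assume that the last term is finite.

By Lemma \ref{lem:Riccati}, $h(0) \geq 0$ and $h' > 0$ at every zero of $h$. Thus $h > 0$ on $(0,\tau(p))$, whatever the sign of $N$. On this interval, $J' = -hJ$ and the Riccati inequality give
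\begin{align*}
\frac{1}{J}\left( \frac{\varphi^2 J}{h} \right)'
& = \frac{2\varphi\varphi'}{h} - \varphi^2 - \frac{\varphi^2 h'}{h^2} \\
& \leq \frac{2\varphi\varphi'}{h} - \frac{\rho\varphi^2}{h^2} - \frac{N}{N-1}\varphi^2
\; \leq \; \frac{(\varphi')^2}{\rho} - \frac{N}{N-1}\varphi^2 ~.
\end{align*}
Multiply by $J$, integrate over $[t_0,t_1] \subset (0,\tau(p))$, and discard the non-negative value of $\varphi^2 J/h$ at $t_1$. As $t_0 \to 0$, its value at $t_0$ tends to $f(p)^2/H_\mu(p)$. This includes the case $f(p) = H_\mu(p) = 0$, in which $\varphi(t) = O(t)$ and $h(t)/t \to h'(0) > 0$. Letting also $t_1 \to \tau(p)$ proves (\ref{eq:1D}).

Finally, integrate (\ref{eq:1D}) with respect to $\mu_{\partial M}$ and use (\ref{eq:coordinates}).
\end{proof}

\begin{rem}
The curvature assumption was used only in the directions $\gamma_p'$. On the unit hemisphere with $V = 0$ and $N=n \geq 2$, we have $h = (n-1)\tan t$ and $\rho = n-1$, and every step is an equality for $f = \sin r$.
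\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Case (1).} We may assume that $\int_M f d\mu = 0$. Let $u$ solve (\ref{eq:Neumann}) and put $X = \nabla u$. Then $X$ is an $H^1$ field tangent to $\partial M$, $\dv_\mu X = f$, and $\nabla X$ is symmetric. Lemma \ref{lem:CS} with $k=n$, $m=N$ and $a = -\scalar{\nabla V,X}$ gives, almost everywhere,
\[
\tr(\nabla X \circ \nabla X) + \Ric_\mu(X,X) \geq \frac{f^2}{N} + \Ric_{\mu,N}(X,X) ~.
\]
By Lemma \ref{lem:tangent}, it follows that $\int_M \Ric_{\mu,N}(X,X) d\mu \leq \frac{N-1}{N} \int_M f^2 d\mu$. Integration by parts and Cauchy--Schwarz now yield
\[
\left( \int_M f^2 d\mu \right)^2 = \left( \int_M \scalar{\nabla f,X} d\mu \right)^2 \leq \frac{N-1}{N} \int_M f^2 d\mu \int_M \scalar{\Ric_{\mu,N}^{-1} \nabla f,\nabla f} d\mu ~,
\]
as required.

\medskip \noindent
\emph{Cases (2) and (3).} By Cauchy--Schwarz, almost everywhere,
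\[
\frac{\scalar{\nabla f,\nabla r}^2}{\Ric_{\mu,N}(\nabla r,\nabla r)} \leq \scalar{\Ric_{\mu,N}^{-1} \nabla f,\nabla f} ~.
\]
So Case (2) follows from Theorem \ref{thm:Hardy} applied to $f$. If $\partial M \neq \emptyset$, Case (3) follows from Theorem \ref{thm:Hardy} applied to $f - C$, since $\Var_\mu(f) \leq \int_M (f-C)^2 d\mu$. If $\partial M = \emptyset$, it coincides with Case (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bakry}
D.~Bakry.
L'hypercontractivit\'e et son utilisation en th\'eorie des semigroupes.
In \emph{Lectures on Probability Theory (Saint-Flour, 1992)}, Lecture Notes in Math. 1581, pages 1--114. Springer, 1994.

\bibitem{BL}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

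\bibitem{Brendle}
S.~Brendle.
Constant mean curvature surfaces in warped product manifolds.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 117:247--269, 2013.

\bibitem{Grisvard}
P.~Grisvard.
\emph{Elliptic Problems in Nonsmooth Domains}.
Pitman, 1985.

\bibitem{HK}
E.~Heintze and H.~Karcher.
A general comparison theorem with applications to volume estimates for submanifolds.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 11:451--470, 1978.

\bibitem{Hormander}
L.~H\"ormander.
$L^2$ estimates and existence theorems for the $\bar\partial$ operator.
\emph{Acta Math.}, 113:89--152, 1965.

\bibitem{KKPZ}
S.~Kaj\'ant\'o, A.~Krist\'aly, I.~R. Peter and W.~Zhao.
A generic functional inequality and Riccati pairs: an alternative approach to Hardy-type inequalities.
arXiv:2303.09965.

\bibitem{Kasue}
A.~Kasue.
On a lower bound for the first eigenvalue of the Laplace operator on a Riemannian manifold.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 17:31--44, 1984.

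\bibitem{Klartag}
B.~Klartag.
Needle decompositions in Riemannian geometry.
\emph{Mem. Amer. Math. Soc.}, 249(1180), 2017.

\bibitem{KM}
A.~V. Kolesnikov and E.~Milman.
Brascamp--Lieb-type inequalities on weighted Riemannian manifolds with boundary.
\emph{J. Geom. Anal.}, 27:1680--1702, 2017. arXiv:1310.2526.

\bibitem{Reilly}
R.~C. Reilly.
Applications of the Hessian operator in a Riemannian manifold.
\emph{Indiana Univ. Math. J.}, 26:459--472, 1977.

\bibitem{Ros}
A.~Ros.
Compact hypersurfaces with constant higher order mean curvatures.
\emph{Rev. Mat. Iberoamericana}, 3:447--453, 1987.

\bibitem{Sakurai1}
Y.~Sakurai.
Rigidity of manifolds with boundary under a lower Bakry--\'Emery Ricci curvature bound.
arXiv:1506.03223.

\bibitem{Sakurai2}
Y.~Sakurai.
Rigidity phenomena in manifolds with boundary under a lower weighted Ricci curvature bound.
arXiv:1605.02493.

\bibitem{YZ}
Z.~Yan and X.~Zhu.
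Nonnegative Ricci curvature and uniformly convex boundary forces compactness.
arXiv:2605.31477.

\bibitem{Yano}
K.~Yano.
On harmonic and Killing vector fields.
\emph{Ann. of Math. (2)}, 55:38--45, 1952.

\end{thebibliography}

\end{document}
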